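\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title{Sharp, Mesh-Independent Feasibility Guarantees\\ for Sampled State Constraints with Gaussian Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper bounds the probability that a control violates a random pointwise state constraint after the constraint has been imposed at $N$ independent Gaussian samples. The bounds need neither convexity nor a safety margin, and they do not depend on the mesh or on the number of random variables. For semilinear elliptic equations, the violation probability is $O(1/N)$ up to a power of $\log N$. For Lipschitz nonlinearities and interior state constraints in $d\le3$ space dimensions, optimal controls of risk-averse problems without control bounds have violation probability $O((\log N)^{d/4}/N)$. A lower bound shows that this order is exact. The main tool is a dimension-free inequality that compares the probability of a near violation with that of a violation, for maxima of nonlinear functions of a Gaussian vector. The results extend to the inexact output of augmented Lagrangian methods such as RALES.

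\medskip\noindent\textit{AMS subject classifications:} 90C15, 49J55, 49M41, 60G15, 65C05
\end{abstract}

\section{Introduction}

In this paper, we determine how reliable the solutions of the following sampled problems are:
\begin{equation}\label{eq:prob}
 \min_{z\in\cZ}\;J_N(z)\quad\text{subject to}\quad g(z,x,\xi^i)\le0\quad\forall\,x\in K,\quad i=1,\dots,N .
\end{equation}
Here, $\cZ$ is a set of controls in a function space, $K$ is compact, and $\xi^1,\dots,\xi^N$ are independent copies of a standard Gaussian vector $\xi\in\R^m$. The objective $J_N$ may depend on the sample, and $g$ may be nonconvex in both $z$ and $\xi$. We measure reliability by the \emph{violation probability}
\[
 V(z):=\Prob\big(g(z,x,\xi)>0\text{ for some }x\in K\big).
\]
Our main example is the state constraint $u\ge\psi$, where $u$ solves
\begin{equation}\label{eq:pde}
 -\Delta u+a(u)=z+f_\xi\ \text{ in }D=(0,1)^d,\qquad u=0\ \text{ on }\partial D,\qquad f_\xi=\sum_{j=1}^m\xi_jf_j .
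\end{equation}

Problem \eqref{eq:prob} is a standard computational substitute for almost sure state constraints. Antil, Kouri, Ridzal and Surowiec \cite{rales} solve a risk-averse instance with their augmented Lagrangian method RALES. They also prove that the almost sure version of that instance is infeasible, so the computed controls cannot be justified as approximations of its solution. The controls nevertheless perform well. With about $4000$ control variables, $m=200$, and only $100$ to $800$ samples, they violate the constraint on fewer than $1\%$ of new samples. The classical scenario bound \cite{cc05,cg08} does not explain this. It requires convexity and has order $n/N$, where $n$ is the number of decision variables.

We show that $n$ can be replaced by a power of $\log N$. The reason is that, for nondegenerate Gaussian inputs, shifting the constraint by about $(\log N)^{-1/2}$ changes probabilities of size $1/N$ only by a constant factor. Controls therefore have to be distinguished only at this coarse resolution.

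The paper makes the following contributions.
\begin{enumerate}
\item For general smooth models, we bound the probability of a thin layer around the constraint boundary \emph{relative} to the violation probability (Proposition~\ref{prop:layer} and Corollary~\ref{cor:layer}). This yields a feasibility bound that holds for all controls at once and does not tighten the sampled constraints (Theorem~\ref{thm:general}).

\item For \eqref{eq:pde} with a nonlinearity of polynomial growth, every control that is feasible for the sample has violation probability at most $1/N$ times a polynomial in $\log N$ and the norm of the control (Theorem~\ref{thm:pde}). The guarantee survives inexact solves (Corollary~\ref{cor:rales}) and covers the example in \cite{rales}.

\item For Lipschitz nonlinearities, interior state constraints, any coherent risk measure and no control bounds, optimal controls satisfy
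\[
 V(z)\le C\,\frac{(\log N)^{d/4}+\log(1/\beta)}{N}
\]
with probability at least $1-\beta$ (Theorem~\ref{thm:opt}). For arbitrary feasible controls of norm $O(\sqrt{\log N})$, the exponent is $d/2$.

\item Both exponents are attained by a linear-quadratic problem (Theorem~\ref{thm:lower}). Hence, at fixed confidence, on the order of $\varepsilon^{-1}(\log(1/\varepsilon))^{d/4}$ samples are sufficient for $V(z)\le\varepsilon$ at the optimum, and in general necessary.
\end{enumerate}

Almost sure and joint chance state constraints are studied in \cite{gw,hsw}. Geiersbach and Milz \cite{gm} prove consistency and approximate feasibility of sampled problems when the almost sure problem is feasible. The scenario bound has been improved for structured convex programs \cite{zhang}, with a dependence on $m$ in place of $n$. For convex dependence on $\xi$, the convex hull of the sample gives the order $(\log N)^{(m-1)/2}/N$ \cite{raynaud}. The nonconvex theory in \cite{cgr} is a posteriori and uses the observed number of support scenarios. Nemirovski and Shapiro \cite{ns} use concentration of measure for bi-affine constraints, with samples from an inflated distribution.

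Our covering argument follows Luedtke and Ahmed \cite{la}. Their bound for Lipschitz constraints and the dimension-free bounds of Lauer \cite{lauer} involve a margin. Removing a margin through control of a boundary layer is familiar from classification \cite{mt}. Layer estimates for maxima of \emph{linear} Gaussian functionals are due to Nazarov \cite{nazarov} and Chernozhukov, Chetverikov and Kato \cite{cck}, and estimating densities by Gaussian integration by parts is standard in Malliavin calculus \cite{nualart}. What is new here, to our knowledge, is the relative estimate for nonlinear maxima, the resulting rates, and their sharpness.

Section~\ref{sec:not} states the assumptions, and Section~\ref{sec:layer} proves the layer inequality. Section~\ref{sec:theory} contains the upper and lower bounds. Section~\ref{sec:app} applies them to computed controls.

\section{Notation and Assumptions}\label{sec:not}

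Let $K$ be a nonempty compact metric space, and set
\[
 F(z,\xi):=\max_{x\in K}g(z,x,\xi),\qquad V_N(z,t):=\frac1N\,\#\{i\mid F(z,\xi^i)>t\}.
\]
Thus $V(z)=\Prob(F(z,\xi)>0)$. We call $z$ \emph{sample feasible} if $V_N(z,0)=0$. Derivatives of $g$ and $F$ are taken with respect to $\xi$, and $\cL:=\Delta_\xi-\xi\cdot\nabla_\xi$ is the Ornstein--Uhlenbeck operator. We write $\E[Y;E]$ for $\E[Y\mathbf 1_E]$. Throughout, $N\ge3$ and $L:=\sqrt{\log N}$.

\begin{assumption}[General Model]\label{as:gen}
There are a Borel set $G\subseteq\R^m$, a Borel function $M\ge0$ on $\R^m$, and constants $s,\sigma,M_0,\delta_0>0$ such that the following hold for all $z\in\cZ$.
\begin{enumerate}
\item[(A0)] $g$, $\nabla g$ and $\nabla^2g$ are continuous in $(x,\xi)$, and $\E\max_{x}|\nabla g(z,x,\xi)|<\infty$.
\item[(A1)] $\Prob(\xi\notin G)\le s$ and $\E(M(\xi)-M_0)_+\le sM_0$.
\item[(A2)] $|\nabla g(z,x,\xi)|\ge\sigma$ whenever $\xi\in G$ and $|g(z,x,\xi)|\le\delta_0$.
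\item[(A3)] $-\cL g(z,x,\xi)\le M(\xi)$ for all $x\in K$ and $\xi\in\R^m$.
\item[(A4)] $\cZ$ is totally bounded for $d_G(z,z'):=\sup_{\xi\in G}|F(z,\xi)-F(z',\xi)|$.
\end{enumerate}
We denote by $H(\delta)$ the logarithm of the size of a smallest $\delta$-net of $\cZ$ for $d_G$.
\end{assumption}

Condition (A2) says that the noise affects every nearly active constraint. Two-sided bounds and systems of constraints are included by enlarging $K$.

For \eqref{eq:pde}, let $d\in\{1,2,3\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. The operator $A:=-\Delta$ is an isomorphism from $\cD:=H^2(D)\cap H_0^1(D)$ onto $L^2(D)$, and $\cD$ embeds into $C^{0,1/2}(\overline D)$. The first eigenvalue of $A$ is $\lambda_1=d\pi^2$, with eigenfunction
\[
 \phi(x):=\prod_{j=1}^d\sin(\pi x_j)\ge\dist(x,\partial D)^d .
\]
The constraint function is $g(z,x,\xi):=\psi(x)-u(x)$, where $u$ solves \eqref{eq:pde}.

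\begin{assumption}[Elliptic Model]\label{as:pde}
There are $c_0>0$, $q\ge0$ and $0\le\varrho<\lambda_1$ such that the following hold.
\begin{enumerate}
\item[(B0)] $a\in C^2(\R)$, $a(0)=0$, $a'\ge-\varrho$, and $|a'(t)|+|a''(t)|\le c_0(1+|t|)^q$.
\item[(B1)] $\sum_j\|f_j\|^2\le c_0^2$, and $f_\omega\ge\phi/c_0$ for some unit vector $\omega\in\R^m$.
\item[(B2)] $K\subseteq\overline D$, the function $\psi$ is Lipschitz on $\overline D$, and $\psi<0$ on $K\cap\partial D$.
\end{enumerate}
\end{assumption}

Set $\kappa:=3q$ if $K\subset D$, and $\kappa:=3q+4d$ otherwise. The \emph{regular case} is $q=0$ and $K\subset D$, that is, $\kappa=0$. By (B2) and compactness, we can fix $\delta_0\in(0,1]$ such that
\begin{equation}\label{eq:delta0}
 \psi(x)\le-2\delta_0\qquad\text{for all }x\in K\text{ with }\dist(x,\partial D)\le\delta_0 .
\end{equation}

The objective is the sampled risk-averse tracking functional
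\begin{equation}\label{eq:obj}
 J_N(z):=\max_{\vartheta\in\mathfrak A}\sum_{i=1}^N\vartheta_i\,\frac\nu2\|u_i-u_d\|^2+\frac\alpha2\|z\|^2 .
\end{equation}
Here, $u_i$ is the state for $\xi^i$, $u_d\in L^2(D)$, $\nu\ge0$, $\alpha>0$, and $\mathfrak A$ is a nonempty compact subset of the probability simplex. This covers every coherent risk measure on the sample, including the Conditional Value-at-Risk and the mean plus semideviation.

\begin{remark}[Constants]
In the elliptic model, $C$ denotes a positive constant that may change from line to line. It depends only on $d,c_0,q,\varrho,K,\psi$ and, where the objective is involved, on $\alpha,\nu,u_d$. It does not depend on $N$, $m$, $\mathfrak A$ or $\cZ$.
\end{remark}

The map $\xi\mapsto\|f_\xi\|$ is $c_0$-Lipschitz and has mean at most $c_0$. Gaussian concentration \cite[Theorem~5.6]{blm} therefore gives
\begin{equation}\label{eq:conc}
 \Prob\big(\|f_\xi\|>c_0(1+t)\big)\le e^{-t^2/2}\quad(t\ge0),\qquad \big(\E\|f_\xi\|^p\big)^{1/p}\le C\sqrt p\quad(p\ge1).
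\end{equation}

\section{A Gaussian Layer Inequality}\label{sec:layer}

In this section, we fix $z$ and omit it from the notation. The function $F$ is not smooth, but taking a maximum can only increase the Laplacian. This is the sign needed for integration by parts.

\begin{proposition}[Layer Inequality]\label{prop:layer}
Suppose (A0), (A1) and (A3) hold. Then $F$ is locally Lipschitz. For almost every $\xi$, we have $\nabla F(\xi)=\nabla g(x,\xi)$ for each maximizer $x$. Moreover, for all $t<t'$,
\begin{equation}\label{eq:layer}
 \E\big[|\nabla F|^2;\ t<F\le t'\big]\le(t'-t)\,\E\big[M;\ F>t\big].
\end{equation}
\end{proposition}

\begin{proof}
On each ball in $\R^m$, the Hessians $\nabla^2g(x,\cdot)$ are bounded uniformly in $x$. Hence, $F+c|\cdot|^2$ is convex on that ball for some $c$, and $F$ is locally Lipschitz. By Alexandrov's theorem \cite[Sections~6.3--6.4]{eg}, $F$ has a second-order expansion at almost every point. Its distributional Laplacian is a measure whose singular part is nonnegative and whose density is the pointwise Laplacian.

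Let $\xi$ be a point with such an expansion, and let $x$ be a maximizer at $\xi$. The function $F-g(x,\cdot)$ has a minimum at $\xi$, so
\[
 \nabla F(\xi)=\nabla g(x,\xi)\qquad\text{and}\qquad\Delta F(\xi)\ge\Delta g(x,\xi).
\]
By (A3), $\cL F\ge-M$ almost everywhere, and therefore also in the sense of distributions. Integration against the Gaussian density yields
\[
 \E[\nabla F\cdot\nabla\zeta]\le\E[M\zeta]
\]
for all smooth, compactly supported $\zeta\ge0$. By mollification, this also holds for Lipschitz, compactly supported $\zeta\ge0$.

Let $t''>t'$ and $\chi(y):=\min\{(y-t)_+,\,t''-t\}$. Take $\zeta=\chi(F)\zeta_R$, where $\zeta_R(\xi):=\min\{1,(2-|\xi|/R)_+\}$. This gives
\[
 \E\big[\zeta_R|\nabla F|^2;\ t<F<t''\big]\le(t''-t)\Big(\E[M;\ F>t]+R^{-1}\E|\nabla F|\Big).
\]
By (A0), $\E|\nabla F|<\infty$. Letting $R\to\infty$ and then $t''\downarrow t'$ proves \eqref{eq:layer}.
\end{proof}

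\begin{corollary}[Relative Anti-Concentration]\label{cor:layer}
Suppose (A0)--(A3) hold and $0<\delta\le\delta_0$. Then
\[
 \Prob(-\delta<F\le\delta,\ \xi\in G)\le\frac{2\delta M_0}{\sigma^2}\big(\Prob(F>-\delta)+s\big).
\]
\end{corollary}

\begin{proof}
By (A2), $|\nabla F|\ge\sigma$ almost everywhere on the event on the left. By (A1), $\E[M;F>-\delta]\le M_0(\Prob(F>-\delta)+s)$. Apply \eqref{eq:layer} with $t=-\delta$ and $t'=\delta$.
\end{proof}

The factor $\Prob(F>-\delta)+s$ is essential below. An absolute bound of order $\delta$ would force $\delta$ to be as small as the violation probability. For entropy of order $\delta^{-d/r}$, this would give only the rate $N^{-r/(r+d)}$.

\section{Feasibility Theory}\label{sec:theory}

We first prove a bound for the general model. We then compute its ingredients for \eqref{eq:pde} and show that the outcome cannot be improved.

\subsection{A Uniform Bound for General Models}

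\begin{theorem}[Uniform Feasibility]\label{thm:general}
Suppose Assumption~\ref{as:gen} holds. Let $\eta\in(0,\frac12]$, $\beta\in(0,1)$ and $0<\delta\le\min\{\delta_0,\eta\sigma^2/(2M_0)\}$. With probability at least $1-\beta$, every $z\in\cZ$ satisfies
\begin{equation}\label{eq:general}
 (1-\eta)^2V(z)\le V_N(z,\delta/2)+\frac{H(\delta/2)+\log(1/\beta)}{2\eta N}+s .
\end{equation}
\end{theorem}

\begin{proof}
Take a smallest $\delta/2$-net of $\cZ$. For each of its points $z'$, let
\[
 E':=\{\xi\in G\mid F(z',\xi)>\delta\},\qquad p':=\Prob(E'),\qquad p:=\Prob\big(\xi\in G,\ F(z',\xi)>-\delta\big).
\]
Corollary~\ref{cor:layer} gives $p-p'\le\eta(p+2s)$, that is,
\begin{equation}\label{eq:pp}
 (1-\eta)p\le p'+2\eta s .
\end{equation}
Let $\Prob_N$ be the empirical measure and $y:=H(\delta/2)+\log(1/\beta)$. Chernoff's inequality states that $\Prob_N(E')\ge p'-\sqrt{2p'y/N}$ with probability at least $1-e^{-y}$. Since $\sqrt{2p'y/N}\le\eta p'+y/(2\eta N)$, a union bound shows that, with probability at least $1-\beta$,
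\begin{equation}\label{eq:chernoff}
 (1-\eta)p'\le\Prob_N(E')+\frac{y}{2\eta N}\qquad\text{for all net points }z'.
\end{equation}
Given $z\in\cZ$, choose a net point with $d_G(z,z')\le\delta/2$. Then $V(z)\le p+s$ and $\Prob_N(E')\le V_N(z,\delta/2)$. By \eqref{eq:pp}, $(1-\eta)V(z)\le p'+(1+\eta)s$. Multiply by $1-\eta$ and use \eqref{eq:chernoff}.
\end{proof}

The right-hand side of \eqref{eq:general} counts only samples that violate the constraint by more than $\delta/2$. Thus the sampled constraints may even be relaxed slightly.

\begin{remark}[Choice of $M_0$]\label{rem:M0}
Since $(y-1)_+\le y^p$ for $y\ge0$ and $p\ge1$, the second condition in (A1) holds with $s=1/N$ whenever $M_0\ge e\,(\E M^p)^{1/p}$ for $p=\log N$.
\end{remark}

\begin{remark}[Linear Models]
Let $g(z,x,\xi)=\psi(x)-(Sz)(x)-\xi\cdot\gamma(x)$, where $\cZ$ is bounded, $S$ is a compact linear operator into $C(K)$, $\psi$ and $\gamma$ are continuous, and $|\gamma|\ge\sigma$. Assumption~\ref{as:gen} holds with $G=\R^m$, $s=1/N$, $M=\max_x|\xi\cdot\gamma(x)|$, and $M_0$ an absolute multiple of $\E M+L\max|\gamma|$. Hence, any linear state equation for which the image $S\cZ$ has polynomial entropy has the rate $1/N$ up to a power of $\log N$. No maximum principle is needed.
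\end{remark}

\subsection{Semilinear Elliptic Control}

Assumption~\ref{as:pde} is in force throughout this subsection. For $c\in L^\infty(D)$ with $c\ge-\varrho$, let $T_c:=(A+c)^{-1}:L^2(D)\to\cD$.

\begin{proposition}[State Estimates]\label{prop:state}
The operator $T_c$ preserves nonnegativity. For $h\in L^2(D)$ and $v\in\cD$, and with $C$ independent of $c$,
\begin{equation}\label{eq:lin}
 \|T_ch\|_\infty\le C\|h\|,\qquad\|T_cAv\|_\infty\le C\|v\|_\infty,\qquad T_c\phi\ge\frac{\phi}{\lambda_1+\|c\|_\infty}.
\end{equation}
The equation $Au+a(u)=h$ has a unique solution $u=S(h)\in\cD$. The map $S$ is order preserving and twice continuously differentiable, with $S'(h)=T_{a'(u)}$. It satisfies
\begin{equation}\label{eq:nonlin}
 \|S(h)\|_{H^2}\le C\|h\|,\qquad\|S(h)-S(h')\|_\infty\le C\|A^{-1}(h-h')\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
The operator $A+c$ is coercive, and testing with negative parts shows that $T_c$ preserves nonnegativity. If $h\ge0$ and $c\ge c'\ge-\varrho$, then
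\[
 T_{c'}h-T_ch=T_{c'}\big((c-c')T_ch\big)\ge0 .
\]
Comparison with the constant potentials $-\varrho$ and $\|c\|_\infty$ gives the first and third estimates in \eqref{eq:lin}. For the second, test the equation for $y:=T_cc$ with $(y-1)_+$ to obtain $y\le1$. Since $|c|\le c+2\varrho$, it follows that $T_c|c|\le1+2\varrho T_c1\le C$. Now use $T_cAv=v-T_c(cv)$.

Let $\tilde a(t):=a(t)+\varrho t$, which is nondecreasing. A solution $u\in\cD$ satisfies $\|u\|\le\|h\|/(\lambda_1-\varrho)$ and $(Au,\tilde a(u))\ge0$. Hence, $\|Au\|\le\|h+\varrho u\|\le C\|h\|$, which is the first estimate in \eqref{eq:nonlin}. Its constant does not depend on $\tilde a$. Existence therefore follows from the theory of monotone operators after truncating $\tilde a$ outside a large interval.

The difference of two solutions $u,u'$ equals $T_c(h-h')$, where $c=\int_0^1a'(u'+t(u-u'))\,dt\ge-\varrho$. This proves uniqueness, order preservation and, by \eqref{eq:lin}, the second estimate in \eqref{eq:nonlin}. Smoothness follows from the implicit function theorem.
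\end{proof}

We measure controls in two ways:
\[
 |z|_2:=\|z\|,\qquad|z|_4:=\sup\{(z,Av)\mid v\in\cD,\ \|v\|_\infty\le1\}.
\]
The second quantity is the total variation of the measure $Az$, and it may be infinite. The subscript records the smoothness of $A^{-1}z$. Choosing $v$ proportional to $A^{-1}z$ shows that $\|z\|\le C|z|_4$.

\begin{proposition}[Entropy]\label{prop:entropy}
Let $r\in\{2,4\}$ and $\cZ=\{z\mid|z|_r\le R\}$. For any $G$ and $0<\delta\le R$, we have $H(\delta)\le C(R/\delta)^{d/r}$.
\end{proposition}

\begin{proof}
We use the following theorem \cite[Section~3.3]{et}. On a bounded smooth domain in $\R^d$, the unit ball of the Besov space $B^r_{p,p'}$, with $1\le p,p'\le\infty$ and $r>d/p$, is covered by $\exp(C\epsilon^{-d/r})$ balls of radius $\epsilon\le1$ in the maximum norm.

By \eqref{eq:nonlin}, $d_G(z,z')\le C\|A^{-1}(z-z')\|_\infty$. Let $w$ be the $2$-periodic extension of $A^{-1}z$ that is odd in each variable. If $r=2$, then $w$ has norm at most $CR$ in the periodic space $H^2=B^2_{2,2}$.

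If $r=4$, the Hahn--Banach and Riesz theorems provide a measure $\mu$ on $D$, of total variation at most $R$, with $(z,Av)=\int v\,d\mu$ for all $v\in\cD$. Comparing sine coefficients shows that $\Delta^2w$ is the odd periodic extension of $\mu$. Finite measures embed into $B^0_{1,\infty}$, and $w$ has mean zero. Hence, $w$ has norm at most $CR$ in the periodic space $B^4_{1,\infty}$.

Since $2>d/2$ and $4>d$, the quoted theorem applies on a ball containing $\overline D$. The centers of the cover can be moved into the covered set by doubling the radius.
\end{proof}

\begin{theorem}[Feasibility of Arbitrary Controls]\label{thm:pde}
There are constants $C_1\ge1$ and $C$ with the following property. Let $r\in\{2,4\}$, $\eta\in(0,\frac12]$ and $\beta\in(0,1)$, and define
\[
 \delta(z):=\frac{\eta}{C_1L\,(L+|z|_r)^\kappa}.
\]
With probability at least $1-\beta$, every $z\in L^2(D)$ with $|z|_r<\infty$ satisfies
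\begin{equation}\label{eq:pdebound}
 (1-\eta)^2V(z)\le V_N(z,\delta(z))+\frac{C}{\eta N}\left[\Big(\frac{1+|z|_r}{\delta(z)}\Big)^{d/r}+\log\frac1\beta\right].
\end{equation}
In particular, in the regular case, with probability at least $1-\beta$, every such $z$ that is sample feasible satisfies
\begin{equation}\label{eq:regular}
 V(z)\le\frac CN\left[\big((1+|z|_r)\sqrt{\log N}\big)^{d/r}+\log\frac1\beta\right].
\end{equation}
\end{theorem}

\begin{proof}
Fix $R\ge1$ and set $B:=R+L$. We verify Assumption~\ref{as:gen} for
\[
 \cZ=\{z\mid|z|_r\le R\},\qquad s=1/N,\qquad G=\{\xi\mid\|f_\xi\|\le c_0(1+\sqrt2L)\},
\]
with $\delta_0$ from \eqref{eq:delta0}. By \eqref{eq:conc}, $\Prob(\xi\notin G)\le s$. Proposition~\ref{prop:entropy} gives (A4).

\smallskip\noindent\textit{(Derivatives).} Let $u=S(z+f_\xi)$ and $c=a'(u)$. Differentiation with respect to $\xi_j$ gives
\[
 \partial_ju=T_cf_j,\qquad\partial_j^2u=-T_c\big(a''(u)(\partial_ju)^2\big).
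\]
By \eqref{eq:lin} and (B1), $\sum_j\|\partial_ju\|_\infty^2\le C$, so (A0) holds. Moreover,
\[
 -\cL g=\cL u=-T_c\Big(f_\xi+a''(u)\sum_j(\partial_ju)^2\Big)\le C\big(\|f_\xi\|+(R+\|f_\xi\|)^q\big)=:M(\xi).
\]
This is (A3). By \eqref{eq:conc} and Remark~\ref{rem:M0}, (A1) holds with $M_0=CLB^q$.

\smallskip\noindent\textit{(Nondegeneracy).} For $\xi\in G$, \eqref{eq:nonlin} gives $\|u\|_{C^{0,1/2}}\le CB$, and thus $\|c\|_\infty\le CB^q$. By (B1) and \eqref{eq:lin},
\[
 |\nabla g(z,x,\xi)|\ge\sum_j\omega_j\partial_ju(x)=(T_cf_\omega)(x)\ge\frac{\phi(x)}{CB^q}.
\]
If $K\subset D$, then $\phi\ge1/C$ on $K$. Otherwise, suppose that $|g(z,x,\xi)|\le\delta_0$ and $\dist(x,\partial D)\le\delta_0$. By \eqref{eq:delta0},
\[
 \delta_0\le|u(x)|\le CB\dist(x,\partial D)^{1/2}.
\]
Hence, $\phi(x)\ge1/(CB^{2d})$ at every $x\in K$ with $|g|\le\delta_0$. In both cases, (A2) holds with a constant $\sigma$ that satisfies $\sigma^2/M_0\ge1/(CLB^\kappa)$.

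\smallskip\noindent\textit{(Union over Radii).} For $j=0,1,\dots$, apply Theorem~\ref{thm:general} with
\[
 R=2^j,\qquad\beta_j=2^{-j-1}\beta,\qquad\delta_j=\frac{\eta}{CL(2^j+L)^\kappa}.
\]
All conclusions hold together with probability at least $1-\beta$. Given $z$, take the least $j$ with $|z|_r\le2^j$, so that $2^j\le1+2|z|_r$. If $C_1$ is large enough, then $\delta_j/2\ge\delta(z)$. Therefore, $V_N(z,\delta_j/2)\le V_N(z,\delta(z))$. Each of the terms $H(\delta_j/2)$, $(j+1)\log2$ and $Ns=1$ is at most $C((1+|z|_r)/\delta(z))^{d/r}$. This proves \eqref{eq:pdebound}. Taking $\eta=1/2$ and $\kappa=0$ gives \eqref{eq:regular}.
\end{proof}

We next use optimality to bound $|z|_r$. Consider \eqref{eq:prob} with the objective \eqref{eq:obj} and $\cZ=L^2(D)$. We call a sample feasible control $z$ \emph{stationary} if the directional derivative satisfies $J_N'(z;h)\ge0$ for every $h$ such that
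\begin{equation}\label{eq:dir}
 T_{a'(u_i)}h>0\quad\text{on }K,\qquad i=1,\dots,N .
\end{equation}
In the regular case, such directions are feasible for small steps. Hence, local minimizers are stationary. So are KKT points with measure-valued multipliers, since the multipliers have a sign.

\begin{theorem}[Feasibility of Optimal Controls]\label{thm:opt}
Let $\cZ=L^2(D)$ and $\beta\in(0,1)$. Problem \eqref{eq:prob}, \eqref{eq:obj} has a minimizer for every sample. Each of the following statements holds with probability at least $1-\beta$.
\begin{enumerate}
\item Every minimizer satisfies $V(z)\le C(\log(N/\beta))^k/N$, where $k$ depends only on $d$ and $q$.
\item In the regular case, every stationary control satisfies
\[
 V(z)\le\frac CN\left[\big(\|z\|\sqrt{\log N}\big)^{d/4}+(\log N)^{d/4}+\log\frac1\beta\right],
\]
and every minimizer satisfies
\begin{equation}\label{eq:optimal}
 V(z)\le\frac CN\left[(\log N)^{d/4}+\log\frac1\beta\right].
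\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b:=1+\max_i\|f_{\xi^i}\|$. By \eqref{eq:conc} and a union bound,
\begin{equation}\label{eq:b}
 b\le C\sqrt{\log(N/\beta)}\qquad\text{with probability at least }1-\beta/2 .
\end{equation}

\noindent\textit{(Size of Minimizers).} The functions $w_i:=A^{-1}f_{\xi^i}$ satisfy $\|w_i\|_{C^{0,1/2}}\le Cb$. We choose $t\ge b$ with $w_i+t\phi\ge\psi$ on $K$ for all $i$. If $K\subset D$, then $t=Cb$ suffices. In general, \eqref{eq:delta0} shows that $w_i\ge\psi$ at points of $K$ within distance $1/(Cb^2)$ of $\partial D$. At the other points, $\phi\ge1/(Cb^{2d})$, so $t=Cb^{1+2d}$ suffices.

For the constant control $z_0:=Ct^{q+1}$ with $C$ large enough,
\[
 A(w_i+t\phi)+a(w_i+t\phi)\le f_{\xi^i}+z_0 .
\]
Since $S$ is order preserving, $z_0$ is sample feasible. By \eqref{eq:nonlin}, $S$ maps weakly convergent sequences to uniformly convergent ones, so a minimizer exists by the direct method. Every minimizer satisfies $\frac\alpha2\|z\|^2\le J_N(z_0)\le Ct^{2q+2}$. Hence, $\|z\|\le Cb^{(1+2d)(q+1)}$ in general, and $\|z\|\le Cb$ in the regular case. The first statement follows from \eqref{eq:b} and \eqref{eq:pdebound}, with $r=2$, $\eta=1/2$, and $\beta/2$ in place of $\beta$.

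\smallskip\noindent\textit{(Regularity of Stationary Controls).} In the regular case, let $z$ be stationary and let $v\in\cD$ satisfy $\|v\|_\infty\le1$. Put $h:=C_2\phi-Av$. We have $\|a'(u_i)\|_\infty\le c_0$ and $\min_K\phi>0$. By \eqref{eq:lin}, we can therefore choose $C_2$, independently of $v$, $z$ and the sample, such that \eqref{eq:dir} holds and $\|T_{a'(u_i)}h\|_\infty\le C$. Thus
\[
 0\le J_N'(z;h)\le\alpha C_2(z,\phi)-\alpha(z,Av)+C\max_i\|u_i-u_d\| .
\]
Taking the supremum over $v$ gives $|z|_4\le C(\|z\|+b)$. We now apply \eqref{eq:regular} with $r=4$ and $\beta/2$ in place of $\beta$. Since $d\le3$, \eqref{eq:b} gives
\[
 (bL)^{d/4}\le C\big[(\log N)^{d/4}+\log(1/\beta)\big].
\]
This proves the bound for stationary controls. For minimizers, use $\|z\|\le Cb$.
\end{proof}

\subsection{Matching Lower Bounds}

Both logarithmic exponents are attained by the following linear-quadratic problem. Let
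\[
 a=0,\qquad\psi=0,\qquad\nu=0,\qquad\cZ=L^2(D),\qquad K=[\tfrac14,\tfrac34]^d,\qquad m=2d+1,
\]
and define
\begin{gather*}
 w_*:=A^{-2}\mathbf 1_K,\qquad\gamma(x):=\frac{(1,\cos x_1,\sin x_1,\dots,\cos x_d,\sin x_d)}{\sqrt{d+1}},\\
 X_\xi(x):=\xi\cdot\gamma(x),\qquad f_\xi:=-A(w_*X_\xi).
\end{gather*}

These data belong to the regular case, and only (B1) needs checking. For $\omega=(-1,0,\dots,0)$, the function $f_\omega$ is a positive multiple of
\[
 A^{-1}\mathbf 1_K=\int_0^\infty e^{-tA}\mathbf 1_K\,dt,
\]
and the integrand is nonnegative. Expand it in the sine basis and use $|\prod_j\sin(\pi k_jx_j)|\le k_1\cdots k_d\,\phi(x)$. The first mode dominates for large $t$, so $e^{-tA}\mathbf 1_K\ge e^{-\lambda_1t}\phi/C$ for such $t$. Hence, $A^{-1}\mathbf 1_K\ge\phi/C$. This proves (B1) and shows that $w_*\ge1/C$ on $K$.

With $w=A^{-1}z$, the state is $u=w-w_*X_\xi$. The sampled problem becomes
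\begin{equation}\label{eq:lq}
 \min_{w\in\cD}\|Aw\|^2\quad\text{subject to}\quad w\ge w_*X_{\xi^i}\ \text{ on }K,\quad i=1,\dots,N .
\end{equation}
It has a unique solution $w_N$, and we set $z_N:=Aw_N$. Note that $|\gamma|=1$ and
\[
 |x-x'|/C\le|\gamma(x)-\gamma(x')|\le|x-x'|\qquad\text{for }x,x'\in K .
\]

Let $\Psi(t):=\Prob(\xi_1>t)$ and $\Lambda:=-(\log\Psi)'$. The function $\Lambda$ is increasing, and $t\le\Lambda(t)\le2t$ for $t\ge1$. In particular,
\begin{equation}\label{eq:psi}
 \Psi(t+y)\le\Psi(t)e^{-\Lambda(t)y}\qquad\text{for all }y\in\R .
\end{equation}
The next two estimates are of a classical type \cite{piterbarg}. We prove them in the uniform form that we need.

\begin{proposition}[Excursion Probabilities]\label{prop:exc}
Let $t\ge1$ and $y\ge0$. For every cube $Q\subseteq K$ of side $\ell$ and every Borel set $E\subseteq K$,
\begin{align}
 \Prob\Big(\max_QX_\xi>t+y/\Lambda(t)\Big)&\le C(1+\ell t)^d\,\Psi(t)e^{-y},\label{eq:excup}\\
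 \Prob\Big(\sup_EX_\xi>t\Big)&\ge|E|\,t^d\,\Psi(t)/C .\label{eq:exclow}
\end{align}
\end{proposition}

\begin{proof}
Split $Q$ into at most $(1+\ell t)^d$ cubes of side at most $1/t$, and consider one with center $x_0$. Write $\xi=X_\xi(x_0)\gamma(x_0)+\xi'$. Then $\xi'$ is orthogonal to $\gamma(x_0)$ and independent of $X_\xi(x_0)$. On this cube,
\[
 X_\xi(x)\le|X_\xi(x_0)|+|\xi'|\,|\gamma(x)-\gamma(x_0)|\le|X_\xi(x_0)|+2|\xi'|/\Lambda(t).
\]
Condition on $\xi'$ and use \eqref{eq:psi}. The probability for this cube is then at most $2\Psi(t)e^{-y}\,\E e^{2|\xi'|}$, and \eqref{eq:excup} follows.

For \eqref{eq:exclow}, assume $|E|>0$ and let $U:=|\{x\in E\mid X_\xi(x)>t\}|$. Then $\E U=|E|\Psi(t)$. The sum $X_\xi(x)+X_\xi(x')$ has variance $4(1-\rho)$, where $\rho:=|\gamma(x)-\gamma(x')|^2/4<1$. By \eqref{eq:psi},
\[
 \Prob\big(X_\xi(x)>t,\ X_\xi(x')>t\big)\le\Psi\big(t/\sqrt{1-\rho}\big)\le\Psi(t)e^{-t^2\rho/2}\le\Psi(t)e^{-t^2|x-x'|^2/C}.
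\]
Integration gives $\E U^2\le C|E|\Psi(t)t^{-d}$. Finally, $\Prob(U>0)\ge(\E U)^2/\E U^2$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:lower}
For every $\beta\in(0,1)$, there are $c>0$ and $N_0$ such that, for $N\ge N_0$, each of the following statements about \eqref{eq:lq} holds with probability at least $1-\beta$.
\begin{enumerate}
\item The optimal control satisfies $V(z_N)\ge c\,(\log N)^{d/4}/N$.
\item Some sample feasible control $z$ with $\|z\|\le c^{-1}\sqrt{\log N}$ satisfies $V(z)\ge c\,(\log N)^{d/2}/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\theta=1/2$ for the first statement and $\theta=1$ for the second. For large $N$, let $t$ be the largest solution of
\begin{equation}\label{eq:t}
 N\,t^{(1-\theta)d}\,\Psi(t)=1 .
\end{equation}
Then $t/\sqrt{2\log N}\to1$. In this proof, $C$ may depend on $\beta$.

\smallskip\noindent\textit{(A Feasible Competitor).} Partition $K$ into $n^d$ cubes $Q$ of side $\ell=1/(2n)$, where $n=\lceil t^\theta\rceil$. Define
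\[
 Y_Q:=\Lambda(t)\Big(\max_i\max_QX_{\xi^i}-t\Big)_+ .
\]
By \eqref{eq:excup}, \eqref{eq:t} and a union bound over $i$, we have $\Prob(Y_Q>y)\le Ce^{-y}$ for $y\ge0$. By Markov's inequality, with probability at least $1-\beta$,
\begin{equation}\label{eq:Y}
 n^{-d}\sum_QY_Q^2\le C .
\end{equation}
The rest of the proof is deterministic and takes place on this event.

Choose smooth functions $0\le\chi_Q\le1$ that equal $1$ on $Q$, are supported in the concentric cube of side $3\ell$, and satisfy $|\Delta\chi_Q|\le C\ell^{-2}$. For large $N$, their supports lie in $D$. Set
\[
 w_1:=\frac{\|w_*\|_\infty}{\Lambda(t)}\sum_QY_Q\chi_Q,\qquad\tilde w:=tw_*+w_1 .
\]
By the definition of $Y_Q$, the function $\tilde w$ is feasible for \eqref{eq:lq}. The supports have bounded overlap, so \eqref{eq:Y} gives
\begin{equation}\label{eq:w1}
 \int_Kw_1\,dx\le\frac Ct,\qquad\|Aw_1\|^2\le Ct^{-2}\ell^{-4}\le Ct^{4\theta-2}.
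\end{equation}

\noindent\textit{(An Upper Bound on the Mean).} If $\theta=1$, let $w:=\tilde w$. Then $\|Aw\|\le Ct$, as the second statement requires. If $\theta=1/2$, let $w:=w_N$. Since $A^2w_*=\mathbf 1_K$, every $v\in\cD$ satisfies
\[
 \|A(tw_*+v)\|^2=t^2\|Aw_*\|^2+2t\int_Kv\,dx+\|Av\|^2 .
\]
The inequality $\|Aw_N\|\le\|A\tilde w\|$ and \eqref{eq:w1} therefore imply
\[
 2t\int_K(w_N-tw_*)\,dx\le2t\int_Kw_1\,dx+\|Aw_1\|^2\le C .
\]
In both cases,
\begin{equation}\label{eq:mean}
 \int_K(w-tw_*)\,dx\le C/t .
\end{equation}

\noindent\textit{(From the Mean to the Violation Probability).} Let $v:=w/w_*$ on $K$, and write
\[
 V:=V(Aw)=\Prob\big(X_\xi(x)>v(x)\text{ for some }x\in K\big).
\]
By \eqref{eq:mean}, there is $t_1=t+C/t$ with $\int_K(t_1-v)w_*\,dx\ge1/t$. With $E_\tau:=\{x\in K\mid v(x)<\tau\}$, it follows that
\begin{equation}\label{eq:cake}
 \int_{-\infty}^{t_1}|E_\tau|\,d\tau=\int_K(t_1-v)_+\,dx\ge\frac1{Ct}.
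\end{equation}

If $\min_Kv<t_1/2$, then $V\ge\Psi(t_1/2)\ge t^d\Psi(t)$ for large $N$. Otherwise, only $\tau\in[t_1/2,t_1]$ contributes to \eqref{eq:cake}. On this interval, $\Lambda\ge t/2$, so $\Psi(\tau)\ge\Psi(t_1)e^{t(t_1-\tau)/2}$. The constraint is violated whenever $\sup_{E_\tau}X_\xi>\tau$. Hence, \eqref{eq:exclow} gives
\[
 |E_\tau|\le\frac{CV}{t^d\Psi(t_1)}\,e^{-t(t_1-\tau)/2}.
\]
Inserting this into \eqref{eq:cake} yields $V\ge t^d\Psi(t_1)/C$. Moreover,
\[
 \Psi(t_1)\ge\Psi(t)e^{-\Lambda(t_1)(t_1-t)}\ge\Psi(t)/C .
\]
In either case, \eqref{eq:t} gives
\[
 V\ge\frac{t^d\Psi(t)}C=\frac{t^{\theta d}}{CN}\ge\frac{(\log N)^{\theta d/2}}{CN}.\qedhere
\]
\end{proof}

\begin{remark}[Support Scenarios]
Integrating \eqref{eq:optimal} over $\beta$ and using Theorem~\ref{thm:lower} shows that $\E V(z_N)$ has exact order $(\log N)^{d/4}/N$ for \eqref{eq:lq}. Among $N+1$ scenarios, the expected number whose removal changes the solution is $(N+1)\,\E V(z_N)$, by exchangeability \cite{cc05}. This number therefore has exact order $(\log N)^{d/4}$, although the control space is infinite dimensional.
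\end{remark}

\section{Applications}\label{sec:app}

The problem solved in \cite[Section~6]{rales} has $d=2$, $a(t)=t^3-t$, $K=\overline D$, and a Lipschitz obstacle $\psi\le-1/6$. Its source term is a truncated Karhunen--Lo\`eve expansion of two Brownian motions. Conditions (B0) and (B2) hold with $\varrho=1$ and $q=2$. The sum $\sum_j\|f_j\|^2$ is bounded independently of the truncation level. One of the modes is a positive multiple of $\sin(\pi x_1/2)$, and $\sin(\pi x_1/2)\ge\phi(x)/2$. Hence, (B1) holds, and Theorem~\ref{thm:pde} applies for any choice of control bounds.

A full-space method such as RALES satisfies neither the state equation nor the state constraint exactly. It controls their residuals in mean square, and this suffices.

\begin{corollary}[Inexact Solutions]\label{cor:rales}
Suppose Assumption~\ref{as:pde} holds with $K=\overline D$, and let $\beta\in(0,1)$. With probability at least $1-\beta$, the following is true. If $\tau\ge0$, $z\in L^2(D)$ and $\tilde u_1,\dots,\tilde u_N\in H_0^1(D)\cap L^\infty(D)$ satisfy
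\begin{equation}\label{eq:res}
 \frac1N\sum_{i=1}^N\|{-\Delta}\tilde u_i+a(\tilde u_i)-z-f_{\xi^i}\|_{H^{-1}}^2\le\tau^2,\qquad\frac1N\sum_{i=1}^N\|(\psi-\tilde u_i)_+\|^2\le\tau^2,
\end{equation}
then, with $k$ depending only on $d$ and $q$,
\[
 V(z)\le C\Big(\|z\|+\sqrt{\log(N/\beta)}\Big)^k\Big(\frac1N+\tau^2\Big).
\]
\end{corollary}

\begin{proof}
Work on the intersection of the event \eqref{eq:b} with the event of Theorem~\ref{thm:pde} for $r=2$, $\eta=1/2$ and $\beta/2$. Let $B:=\|z\|+\sqrt{\log(N/\beta)}$ and $\delta:=\delta(z)$, so that $\delta\ge1/(CB^{1+\kappa})$. Let $u_i:=S(z+f_{\xi^i})$ be the exact states.

By strong monotonicity, $\|\tilde u_i-u_i\|$ is at most $C$ times the $H^{-1}$ norm of the $i$th residual. Thus \eqref{eq:res} gives
\[
 \frac1N\sum_{i=1}^N\|(\psi-u_i)_+\|^2\le C\tau^2 .
\]
By \eqref{eq:nonlin}, $\|\psi-u_i\|_{C^{0,1/2}}\le CB$. If $F(z,\xi^i)>\delta$, then $\psi-u_i>\delta/2$ on a subset of $D$ of measure at least $(\delta/B)^{2d}/C$. Hence,
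\[
 V_N(z,\delta)\le C\tau^2B^{2d}\delta^{-2-2d}.
\]
Insert this into \eqref{eq:pdebound}.
\end{proof}

The residuals in \eqref{eq:res} are the function-space versions of the equality and state constraint residuals reported in \cite{rales}. The corollary does not require the iterate to be optimal or stationary. Up to logarithmic factors, a tolerance of order $N^{-1/2}$ loses no reliability.

\begin{remark}[Discretization]
Suppose that discrete states satisfy the constraint and differ from the exact states by at most $\delta(z)$ in the maximum norm. Then $V_N(z,\delta(z))=0$, so \eqref{eq:pdebound} applies with no discretization term. In the regular case, an error of order $(\log N)^{-1/2}$ is enough. Further mesh refinement does not increase the bound.
\end{remark}

\begin{remark}[Joint Chance Constraints]
Let $\varepsilon\in(0,1)$, and suppose that up to $(1-\eta)^3\varepsilon N$ samples may be violated. In the regular case, \eqref{eq:pdebound} shows that, with probability at least $1-\beta$, all resulting controls with $\|z\|\le R$ satisfy $V(z)\le\varepsilon$, provided that
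\[
 N\ge\frac{C}{\eta^2\varepsilon}\left[\Big(\frac{(1+R)\sqrt{\log N}}{\eta}\Big)^{d/2}+\log\frac1\beta\right].
\]
\end{remark}

\begin{remark}[Scope]
The exponents are shown to be sharp only in the regular case, and the a priori exponent $d/4$ is proved without control bounds. Outside the regular case, we have not optimized $\kappa$. Since the constants have not been evaluated, the bounds identify the dependence on $N$, $m$ and the mesh, but they do not predict the percentages observed in \cite{rales}. With fixed control bounds, the sampled problem in \cite{rales} eventually becomes infeasible. Inequality \eqref{eq:pdebound} remains valid there, because it includes the empirical violation rate and holds for all controls.
\end{remark}

\end{document}
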